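\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\foB}{\mathfrak{B}}
\newcommand{\foC}{\mathfrak{C}}
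\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foN}{\mathfrak{N}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\foS}{\mathfrak{S}}
\newcommand{\foT}{\mathfrak{T}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\mov}{{\rm mov}}

\begin{document}

\title[Log Invariants are Corrected Local Invariants]
{Genus Zero Log Invariants of Normal Crossings Pairs are Corrected Local Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

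Fix a smooth complex projective variety $X$, a simple normal crossings divisor $D=D_1+\dots+D_k$ and a curve class $\beta$, and put $d_i=\beta\cdot D_i$. We determine the exact relation between two genus zero theories attached to these data. The \emph{log theory} depends on $n\ge1$ markings $p_j$ and on contact orders $\mu_{ij}\ge0$ of $p_j$ with $D_i$, where $\sum_j\mu_{ij}=d_i$. It is given by the virtual class of the space $\oM_{0,\mu}(X(\log D),\beta)$ of basic stable log maps \cite{AC14,GS13}. We write $F$ for the map to $\oM_{0,n}(X,\beta)$ that forgets the log structures and keeps the markings. The \emph{local theory} is that of $X^\loc=\Tot(\bigoplus_i\shO_X(-D_i))$, with a torus scaling the $i$th summand with weight $-u_i$. Setting $e_u(E)=\sum_{a\ge0}c_a(E)u^{r-a}$ for a perfect complex $E$ of rank $r$, its virtual class is
$$[\oM_{0,n}(X^\loc,\beta)]^\vir_u=\prod_{i=1}^k e_{-u_i}\big(-R\pi_*f^*\shO_X(-D_i)\big)\cap[\oM_{0,n}(X,\beta)]^\vir .$$
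If each $D_i$ is nef and $d_i>0$, this is a polynomial in $u$ whose constant term is the usual local class. Chow groups have rational coefficients throughout.

For one nef divisor and one point of maximal contact, van Garrel, Graber and Ruddat \cite[Theorem 1.1]{vGGR} proved that the two theories agree up to the factor $(-1)^{d+1}d$. They conjectured the same for several nef divisors, and Nabijou and Ranganathan \cite{NR22} showed that this is false. Our main result supplies the missing factor $\Theta_\mu$ in closed form, for any number of divisors and all contact orders. For any pair $(X,D)$, set
\begin{equation}\label{eq-Z}
Z_\mu(X,D)=\prod_{i=1}^k\Big((-1)^{d_i+1}\prod_{j:\,\mu_{ij}>0}(u_i+\ev_j^*D_i)\Big)\cdot\Theta_\mu\cap[\oM_{0,n}(X^\loc,\beta)]^\vir_u .
\end{equation}

\begin{theorem}\label{thm-main}
If every $D_i$ is nef, then $Z_\mu(X,D)$ is a polynomial in $u_1,\dots,u_k$ and
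$$F_*[\oM_{0,\mu}(X(\log D),\beta)]^\vir=Z_\mu(X,D)\big|_{u=0}.$$
\end{theorem}

The factor $\Theta_\mu$ is a universal sum over trees. Let $\Gamma$ be a tree with $n$ legs whose vertices $V$ carry integers $\delta_i(V)$ with $\sum_V\delta_i(V)=d_i$. For the dual graph of a stable map, these are the degrees of $D_i$ on the components. Give the edges lengths $\ell_e$. There is a unique function $\alpha_i$ on $\Gamma$, linear on edges and legs, which has slope $\mu_{ij}$ along the $j$th leg, vanishes at the vertex of the first leg, and has outgoing slopes at $V$ adding up to $\delta_i(V)$. Put $h_i(V)=y_i+\alpha_i(V)$ and consider the cone of tropical maps
$$\sigma_\Gamma=\big\{(\ell,y)\in\RR_{\ge0}^{E(\Gamma)}\times\RR^k\ :\ h_i(V)\ge0\text{ for all }i,V\big\}.$$
Subdivide $\sigma_\Gamma$ into unimodular cones, and let $\varepsilon_\Gamma(\ell,y)$ be the sum, over the maximal cones, of the inverse of the product of their coordinate functions. This is the equivariant multiplicity of the toric variety of $\sigma_\Gamma$, so it does not depend on the subdivision \cite{Br97}. Let $\val_i(V)$ count the edges at $V$ together with the legs $j$ at $V$ that have $\mu_{ij}>0$. We define
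\begin{equation}\label{eq-Theta}
\theta_\Gamma=\varepsilon_\Gamma\prod_e\ell_e\prod_{i,V}h_i(V)^{2-\val_i(V)},
\qquad
\Theta_\mu=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\frac{\theta_\Gamma^\circ}{\prod_e\ell_e}\Big).
\end{equation}
Here $\theta_\Gamma$ is expanded in the $y_i^{-1}$, with coefficients that turn out to be polynomials in $\ell$, and $\theta^\circ_\Gamma$ collects the terms divisible by $\prod_e\ell_e$. The map $\xi_\Gamma$ is the gluing map of the boundary stratum of type $\Gamma$. Finally we substitute
$$\ell_e=-\psi_e'-\psi_e'',\qquad y_i=u_i+\ev_1^*D_i+\mu_{i1}\psi_1,$$
where $\psi'_e,\psi''_e$ are the cotangent classes at the two branches of the node. By the projection formula, Theorem~\ref{thm-main} computes all descendant log invariants with insertions from $X$. For maximal contact it takes the following form.

\begin{corollary}\label{cor-max}
Suppose that every $D_i$ is nef, that $n\ge k$ and that $\mu_{ii}=d_i>0$ for $1\le i\le k$. Then only trees with at least two edges contribute to $\Theta_\mu-1$, and none do if $k=1$. The difference
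$$F_*[\oM_{0,\mu}(X(\log D),\beta)]^\vir-\prod_i\big((-1)^{d_i+1}\ev_i^*D_i\big)\cap[\oM_{0,n}(X^\loc,\beta)]^\vir$$
is the coefficient of $u^0$ in $\prod_i\big((-1)^{d_i+1}(u_i+\ev_i^*D_i)\big)(\Theta_\mu-1)\cap[\oM_{0,n}(X^\loc,\beta)]^\vir_u$.
\end{corollary}

Forgetting $p_1,\dots,p_k$ turns $\prod_i\ev_i^*D_i$ into $\prod_id_i$. Thus the case $k=1$ is the theorem of \cite{vGGR}, with a new proof, and \cite[Conjecture 1.4]{vGGR} is the contribution of the tree with one vertex.

Without nefness, no universal class can turn the virtual class of $X$ into the log class (Proposition~\ref{prop-nonnef}). Nevertheless, the same expression \eqref{eq-Z} gives the log class once it is applied to a degeneration. Let
$$\shX=\Bl_{D_1\times\{0\}}(X\times\AA^1)\times_X\dots\times_X\Bl_{D_k\times\{0\}}(X\times\AA^1)\longrightarrow\AA^k,$$
let $\shD_i\subset\shX$ be the preimage of the strict transform of $D_i\times\AA^1$, and let $\shD=\sum\shD_i$. View $\beta$ as a class in a general fiber. The torus $G=\Gm^k$ acts on $\AA^k$ and on $(\shX,\shD)$, with equivariant parameters $t=(t_1,\dots,t_k)$. Form $Z_\mu(\shX,\shD)$ equivariantly and push it forward along the proper map
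$$Q:\oM_{0,n}(\shX,\beta)\longrightarrow\oM_{0,n}(X,\beta)\times\AA^k.$$
The result is a Laurent series $\shZ(t,u)$ in the $u_i^{-1}$ with coefficients in $A_*(\oM_{0,n}(X,\beta))[t]$.

\begin{theorem}\label{thm-all}
Let $(X,D)$ be any projective simple normal crossings pair. Setting $t=0$ in the series $\shZ$ gives $Z_\mu(X,D)$. Over $\QQ(t)$, the series is the expansion of a rational function of $u$ that is regular at $u=0$. The value $\shZ(t,0)$ is a polynomial in $t$, and
$$F_*[\oM_{0,\mu}(X(\log D),\beta)]^\vir=\lim_{t\to0}\ \lim_{u\to0}\ \shZ(t,u).$$
\end{theorem}

So the log class and the corrected local class are limits of a single function, and nefness serves only to make the two limits commute.

The correspondence goes back to Takahashi and Gathmann for the plane cubic, see \cite{vGGR}. Its version with the contact marking retained is due to Fan--Wu and Tseng--You, see \cite{NR22,BNTY}. For several nef divisors, the uncorrected local class equals a class of a root stack \cite{BNTY}, and it gives the correct numbers in certain cases, such as point insertions on nef Looijenga pairs \cite{BBvG}. Wang and You treat arbitrary contact orders with a smooth divisor, first nef \cite{WY24} and recently arbitrary \cite{WY26}, by comparing with orbifold or log invariants of a $\PP^1$-bundle over $X$. Log invariants are also known to be reconstructible from the absolute theories of all strata, in genus zero \cite{BNR24} and in all genera \cite{MR25}.

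The closest earlier work is \cite{NR22}. For hyperplane sections and maximal contact, it computes the defect of the conjecture by an algorithm involving a sequence of blowups of the space of stable maps. It leaves open a closed form, and it poses the problem of a tautological formula, for all contact orders, for the \emph{transverse class} of the log space in a sufficiently fine blowup. We take the idea of blowing up from there. Theorem~\ref{thm-euler} below solves this problem: the transverse class is an Euler class. Theorem~\ref{thm-main} follows from it by a Riemann--Roch computation of the kind used for quantum Serre duality \cite{CG07}. Our use of the minimum of a piecewise linear function follows Marcus and Wise \cite{MW20}. The proof of Theorem~\ref{thm-all} adapts Gu\'er\'e's method \cite{Gu19} of requiring convexity only on fixed curves and then specializing in a family. For $k=1$, the space $\shX^\loc$ is the degeneration used in \cite{vGGR}, and localization on $\shX$ appears in \cite{FL19}.

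One would like the same statement in every genus, but Theorem~\ref{thm-main} has no such extension. In genus two the virtual class of $X$ can vanish while the log class for a smooth ample divisor does not (Proposition~\ref{prop-genus2}). A formula in all genera therefore needs terms of another kind, such as those from curves in $D$ in \cite{BFGW}. We do not give one, and we do not treat genus one or negative contact orders.

\section{Deducing the main result from an Euler class formula}\label{sec-deduce}

The idea is as follows. On a smooth rational curve, a line bundle $L$ of degree $d$ has exactly one line $T\subset H^0(L)$ of sections with $d$ prescribed zeros. The tangency condition thus says that the equation of the divisor vanishes in $H^0(L)/T$. The line $T$ does not extend over all nodal curves, but it does after a blowup, and the same equation then cuts out the space of log maps. Serre duality relates $H^0(L)$ to the local obstruction space $H^1(L^{-1})$.

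In this section and the next, $X$ need only be quasi-projective and $D$ is arbitrary. If a torus acts on $X$ preserving each $D_i$, we linearize $\shO_X(D_i)$ so that its canonical section is invariant. The maps to the universal stacks below are then invariant, and all statements hold equivariantly.

\subsection{Piecewise polynomials}
Let $\foN$ be a smooth stack of finite type with a normal crossings divisor. Each stratum $\sigma$ has a cone whose coordinates $x_{\sigma,a}$ correspond to the branches of the divisor. We put $x_\sigma=\prod_ax_{\sigma,a}$. A \emph{piecewise polynomial} $P$ is a family of polynomials $P_\sigma$ on these cones, compatible with faces and monodromy. Pullback from the Artin fan gives a ring homomorphism $P\mapsto[P]\in A^*(\foN)$ which sends a piecewise linear function $\alpha$ to $c_1(\shO(\alpha))$. We use two standard formulas, for which see \cite{MPS23,HMPPS,PRSS}. First,
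\begin{equation}\label{eq-strata}
[P]=\sum_\sigma\frac1{|\Aut\sigma|}\,\xi_{\sigma*}\big(P_\sigma^\circ/x_\sigma\big).
\end{equation}
Here $P^\circ_\sigma$ is the part of $P_\sigma$ divisible by $x_\sigma$. The source of $\xi_\sigma$ is the cover of the normalized closed stratum that kills the monodromy group $\Aut\sigma$, and $x_{\sigma,a}$ is read as the first Chern class of the normal bundle of the branch. Second, if $b$ is the modification given by a smooth subdivision and $P$ is a piecewise polynomial on the subdivision, then $b_*[P]=[b_*P]$, where $b_*P$ is given by Brion's formula \cite{Br96}
\begin{equation}\label{eq-brion}
(b_*P)_\sigma=x_\sigma\sum_{\tau}P_\tau/x_\tau .
\end{equation}
The sum runs over the maximal cones $\tau$ of the subdivision of $\sigma$.

\subsection{Setup}\label{sec-setup}
Write $M=\oM_{0,n}(X,\beta)$, $M^{\log}=\oM_{0,\mu}(X(\log D),\beta)$ and $L_i=f^*\shO_X(D_i)$. Let $\foM$ be the stack of $n$-marked prestable curves of genus zero with multidegrees $\delta_1,\dots,\delta_k$ of total degrees $d_1,\dots,d_k$. It is a fiber product of relative Picard spaces, so it is \'etale over $\foM_{0,n}$. Hence $[M]^\vir$ is the virtual pullback \cite{Ma12} of $[\foM]$. The strata of $\foM$ are indexed by the trees $\Gamma$ of the introduction, with cones $\RR_{\ge0}^{E(\Gamma)}$. We replace $\foM$ by a finite open union of strata that contains the image of $M$.

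The slope of $\alpha_i$ along an oriented edge is the sum of the $\mu_{ij}$ beyond the edge minus the sum of the $\delta_i(V)$ beyond it. This rule commutes with contracting edges. So $\alpha_i$ is a section of the characteristic group $\overline M^{\rm gp}_\foC$ of the universal log curve $\foC\to\foM$. The degree of $\shO(\alpha_i)$ on a component is the sum of the outgoing slopes, which is $\delta_i(V)$. In genus zero, a line bundle of multidegree zero is pulled back from the base. Restricting $L_i(-\alpha_i)$ to $p_1$, we find
\begin{equation}\label{eq-c1L}
c_1(L_i)=[\alpha_i]+\pi^*\eta_i,\qquad \eta_i=\ev_1^*D_i+\mu_{i1}\psi_1 .
\end{equation}

Choose a smooth projective subdivision of the cones of $\foM$ on which all the functions $m_i=\min_V\alpha_i(V)$ are linear, and let $b:\foB\to\foM$ be the associated modification. Put $\tM=M\times_\foM\foB$, with the virtual class pulled back from $[\foB]$. We also write $b$ for $\tM\to M$.

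Over $\foB$, the function $\gamma_i=\alpha_i-m_i$ is nonnegative at all vertices and has nonnegative slopes along the legs. It therefore defines a line bundle $\shO(\gamma_i)$ with a section $s_{\gamma_i}$. Every fiber has a vertex with $\gamma_i(V)=0$, and $s_{\gamma_i}$ is generically nonzero on that component. On $\tM$ we have $L_i=\shO(\gamma_i)\otimes\pi^*T_i$ for a line bundle $T_i$, and
\begin{equation}\label{eq-c1T}
c_1(T_i)=\eta_i+[m_i].
\end{equation}
Multiplication by $s_{\gamma_i}$ gives a map $T_i\to R\pi_*L_i$ that is nonzero in every fiber. Define
$$K_i=\operatorname{Cone}(T_i\to R\pi_*L_i),\qquad K=K_1\oplus\dots\oplus K_k.$$
The complex $K_i$ is perfect of rank $d_i$. Its fiber at a point has cohomology $H^0(C,L_i)/T_i$ in degree $0$ and $H^1(C,L_i)$ in degree $1$.

Let $\tM^{\log}=M^{\log}\times_\foM\foB$, the fiber product being taken in fine and saturated (fs) log stacks, and let $\iota:\tM^{\log}\to\tM$ be the natural map. The next result is proved in \S\ref{sec-compare}.

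\begin{theorem}\label{thm-euler}
\begin{enumerate}
\item The map $\iota$ is a closed embedding, and $\tM^{\log}$ has a virtual class that pushes forward to $[M^{\log}]^\vir$.
\item Suppose that $H^1(C,L_i)=0$ for all $i$ and all stable maps in $M$. Then $K$ is a vector bundle, $\tM^{\log}$ is the zero scheme of a section of $K$, and $[\tM^{\log}]^\vir=0_K^![\tM]^\vir$. In particular,
$$\iota_*[\tM^{\log}]^\vir=\prod_ic_{d_i}(\pi_*L_i/T_i)\cap[\tM]^\vir.$$
\end{enumerate}
\end{theorem}

\subsection{Applying Serre duality}
We now convert Euler classes into local classes. Recall that $h_i(V)=y_i+\alpha_i(V)$ and $y_i=u_i+\eta_i$.

\begin{lemma}\label{lem-serre}
On $M$ we have
$$e_{u_i}(R\pi_*L_i)=(-1)^{d_i+1}e_{-u_i}(-R\pi_*L_i^{-1})\prod_{j:\,\mu_{ij}>0}(u_i+\ev_j^*D_i)\cdot\Big[\prod_Vh_i(V)^{2-\val_i(V)}\Big].$$
\end{lemma}

\begin{proof}
The last factor is a series of piecewise polynomials because $2-\val_i$ is additive when an edge is contracted. All classes are pulled back from the smooth stack of curves with $k$ line bundles, and we compute there. Let $\omega_{\log}=\omega_\pi(\sum_jp_j)$ and $\kappa=c_1(\omega_{\log})$, and let $\val(V)$ count all edges and legs at $V$.

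By taking residues, $\kappa$ vanishes on the markings and on the locus of nodes. The relative Todd class differs from $\kappa/(e^\kappa-1)$ by classes pushed forward from these loci \cite{Mu83}. So Grothendieck--Riemann--Roch and \eqref{eq-c1L} give
\begin{equation}\label{eq-grr}
\ch(R\pi_*L_i)-\ch\big(R\pi_*(L_i\otimes\omega_{\log})\big)=-e^{\eta_i}\,\pi_*\big(\kappa\, e^{[\alpha_i]}\big).
\end{equation}

We claim that every piecewise polynomial $P$ on $\foC$ satisfies
$$\pi_*(\kappa\,[P])=\Big[\sum_V(\val(V)-2)P(V)\Big].$$
Indeed, a stratum of $\foC$ is given by a tree $\Gamma$ together with a vertex, an edge or a leg. Expand $[P]$ by \eqref{eq-strata}. The terms of edges and legs are killed by $\kappa$. The term of a vertex $V$ is pushed forward from the component $\foC_V$ of the universal curve over the source of $\xi_\Gamma$. The normal line bundles of $\foC_V$ differ from the pullbacks of those of $\xi_\Gamma$ only by twists along special sections, and these twists are again killed by $\kappa$. As $\kappa$ has degree $\val(V)-2$ on the fibers of $\foC_V$, the claim follows from \eqref{eq-strata} on $\foM$.

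Thus \eqref{eq-grr} equals $\big[\sum_V(2-\val(V))e^{\eta_i+\alpha_i(V)}\big]$. Since $P\mapsto[P]$ is a ring homomorphism, passing from Chern characters to Chern classes yields
$$e_{u_i}(R\pi_*L_i)=e_{u_i}\big(R\pi_*(L_i\otimes\omega_{\log})\big)\Big[\prod_Vh_i(V)^{2-\val(V)}\Big].$$
By the residue sequence, the first factor on the right is $e_{u_i}(R\pi_*(L_i\otimes\omega_\pi))\prod_j(u_i+\ev_j^*D_i)$. By Serre duality, $R\pi_*(L_i\otimes\omega_\pi)$ is dual to $-R\pi_*L_i^{-1}$ in $K$-theory, and its rank is $d_i-1$. This accounts for the sign. Finally, if $\mu_{ij}=0$, restricting \eqref{eq-c1L} to $p_j$ gives $u_i+\ev_j^*D_i=[h_i(V_j)]$, where $V_j$ carries the $j$th leg. Absorbing these factors replaces $\val$ by $\val_i$.
\end{proof}

\begin{proposition}\label{prop-Z}
For every pair $(X,D)$ we have $Z_\mu(X,D)=b_*\big(\prod_ie_{u_i}(K_i)\cap[\tM]^\vir\big)$.
\end{proposition}

\begin{proof}
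Let $\tau$ run over the maximal cones of the subdivision of $\RR_{\ge0}^{E(\Gamma)}$. The cones
$$\{(\ell,y):\ \ell\in\tau,\ y_i+m_i(\ell)\ge0\text{ for all }i\}$$
form a unimodular subdivision of $\sigma_\Gamma$, with coordinates $x_{\tau,a}$ and $y_i+m_i$. Hence \eqref{eq-brion} shows that $b_*\prod_i(y_i+m_i)^{-1}$ equals $\varepsilon_\Gamma\prod_e\ell_e$ on the cone of $\Gamma$. In other words,
\begin{equation}\label{eq-rho}
\theta=b_*(\rho_1\cdots\rho_k),\qquad\text{where}\quad \rho_i=\frac{\prod_Vh_i(V)^{2-\val_i(V)}}{y_i+m_i}.
\end{equation}
In particular the coefficients of $\theta$ are piecewise polynomials, and $\Theta_\mu=[\theta]$ by \eqref{eq-strata}.

By \eqref{eq-c1T} we have $e_{u_i}(K_i)=e_{u_i}(R\pi_*L_i)/(y_i+[m_i])$. After inserting Lemma~\ref{lem-serre}, the product over $i$ becomes $[\rho_1\cdots\rho_k]$ times the pullback from $M$ of the factors in \eqref{eq-Z} other than $\Theta_\mu$. Virtual pullback commutes with $b_*$ \cite[Theorem 4.1]{Ma12}, so $b_*([\rho_1\cdots\rho_k]\cap[\tM]^\vir)=\Theta_\mu\cap[M]^\vir$. The projection formula finishes the proof.
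\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A line bundle of nonnegative multidegree on a genus zero curve has no $H^1$. So the $K_i$ are vector bundles, and $e_{u_i}(K_i)$ is a polynomial with constant term $c_{d_i}(K_i)$. By Proposition~\ref{prop-Z} and Theorem~\ref{thm-euler}, $Z_\mu(X,D)$ is a polynomial with constant term $b_*\iota_*[\tM^{\log}]^\vir=F_*[M^{\log}]^\vir$.
\end{proof}

\section{Comparing log maps and ordinary maps}\label{sec-compare}

Let $\shA=[\AA^1/\Gm]$ with its toric log structure. A log map from an fs log scheme $S$ to $\shA$ is a section of the characteristic monoid $\overline M_S$, and an ordinary map is a line bundle with a section. The divisors $D_i$ define a strict smooth map $X(\log D)\to\shA^k$ whose relative tangent bundle is $\shT_{X(\log D)}$.

Let $\foM^{\log}$ be the stack of basic prestable genus zero log maps to $\shA^k$ with contact orders $\mu$. Its points over an fs log scheme $S$ are log curves $C/S$ with sections $g_1,\dots,g_k$ of $\overline M_C$ that have slopes $\mu_{ij}$ along the legs. Recording the multidegrees of the $\shO(g_i)$ gives a log map to the stack of curves with multidegrees, and we keep only the part over $\foM$. We recall from \cite{AW18} that $\foM^{\log}$ is log smooth, that $M^{\log}\to\foM^{\log}$ is strict, and that $[M^{\log}]^\vir$ is the virtual pullback of $[\foM^{\log}]$ for the obstruction theory with tangent complex $R\pi_*f^*\shT_{X(\log D)}$.

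\begin{lemma}\label{lem-T}
The fs fiber product $\foT=\foM^{\log}\times_\foM\foB$ is isomorphic to $\foB\times\shA^k$. Its universal map is given by $g_i=\gamma_i+\tau_i$, where $\tau_i$ is the tautological section from the $i$th factor $\shA$.
\end{lemma}

\begin{proof}
An $S$-point of $\foT$ is a log map $S\to\foB$ together with sections $g_i$ of $\overline M_C$ which have the same multidegrees and the same slopes along legs as the $\gamma_i$. On a tree these data determine all slopes. So $g_i-\gamma_i$ is pulled back from a unique section $\tau_i$ of $\overline M_S^{\rm gp}$. At each geometric point of $S$, evaluating at a vertex with $\gamma_i(V)=0$ shows that $\tau_i$ lies in $\overline M_S$. Conversely, every section $\tau_i$ of $\overline M_S$ gives a section $\gamma_i+\tau_i$ of $\overline M_C$ of the required kind.
\end{proof}

In particular $\foT$ is smooth. The map $\foT\to\foM^{\log}$ is a projective log modification of a log smooth stack, hence birational. By strictness, $\tM^{\log}$ is the ordinary fiber product $M^{\log}\times_{\foM^{\log}}\foT$. We give it the virtual class pulled back from $[\foT]$. This class pushes forward to $[M^{\log}]^\vir$ by \cite[Theorem 4.1]{Ma12}.

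Let $\foP\to\foB$ be the stack of line bundles $L_1,\dots,L_k$ on the universal curve with multidegrees $\delta_1,\dots,\delta_k$. The objects $T_i$ and $K_i$ of \S\ref{sec-setup} are already defined on $\foP$, and the $T_i$ identify $\foP$ with $\foB\times B\Gm^k$. By Lemma~\ref{lem-T}, $\foT$ is the total space of $\bigoplus T_i$ over $\foP$. Let $\foS\to\foP$ parametrize a section of each $L_i$, that is, an ordinary map to $\shA^k$. Passing to the underlying map gives a morphism $\foT\to\foS$, which is multiplication by the $s_{\gamma_i}$.

Since $X(\log D)\to\shA^k$ is strict, a log map to $X(\log D)$ is the same as an ordinary map to $X$ together with a log enhancement of its composite to $\shA^k$. Stability depends only on the ordinary map. We obtain a Cartesian square of ordinary stacks
\begin{equation}\label{eq-square}
\vcenter{\xymatrix@C=35pt{
\tM^{\log}\ar[r]^\iota\ar[d]&\tM\ar[d]\\
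\foT\ar[r]&\foS .}}
\end{equation}
Let $\bar s$ be the section of $K$ on $\tM$ induced by the equations of the $D_i$. Locally $K$ is a two-term complex of vector bundles $K^0\to K^1$ and $\bar s$ is a section of $K^0$, so $\bar s$ has a zero scheme.

\begin{lemma}\label{lem-compat}
The map $\iota$ identifies $\tM^{\log}$ with the zero scheme of $\bar s$. The virtual classes of $\tM$ and $\tM^{\log}$ come from absolute perfect obstruction theories $\EE$ and $\EE^{\log}$ that fit into a morphism of distinguished triangles
\begin{equation}\label{eq-compat}
\vcenter{\xymatrix@C=30pt{
\iota^*\EE\ar[r]\ar[d]&\EE^{\log}\ar[r]\ar[d]&\iota^*K^\vee[1]\ar[d]\\
\iota^*\LL_{\tM}\ar[r]&\LL_{\tM^{\log}}\ar[r]&\LL_\iota .}}
\end{equation}
\end{lemma}

\begin{proof}
We use derived mapping stacks \cite{STV15} to produce the diagram. Both $\tM$ and $\foS$ are open in stacks of maps from the universal curve over $\foB$, with targets $X$ and $\shA^k$. Let $\mathbf M$ and $\mathbf S$ be their derived enhancements. The tangent complex of $\mathbf M$ is $R\pi_*f^*\shT_X$ relative to $\foB$, and it is $R\pi_*f^*\shT_{X(\log D)}$ relative to $\mathbf S$. By \eqref{eq-square}, the derived fiber product $\mathbf M^{\log}=\mathbf M\times_{\mathbf S}\foT$ has truncation $\tM^{\log}$, and it induces the given obstruction theory over $\foT$. Since $\foB$ and $\foT$ are smooth, $\mathbf M$ and $\mathbf M^{\log}$ are quasi-smooth. Their cotangent complexes restrict to obstruction theories $\EE$ and $\EE^{\log}$ that define the given virtual classes.

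Now $\mathbf S$ is the derived total space of $\bigoplus R\pi_*L_i$ over $\foP$. By the triangles $T_i\to R\pi_*L_i\to K_i$, the stack $\foT$ is the derived zero locus of the tautological section of $K$ on $\mathbf S$. By base change, $\mathbf M^{\log}$ is the derived zero locus of $\bar s$ on $\mathbf M$. Truncating gives the first assertion. It also follows that the cotangent complex of $\mathbf M^{\log}\to\mathbf M$ is $K^\vee[1]$. The diagram \eqref{eq-compat} is the natural map from the transitivity triangle of this morphism to that of its truncation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-euler}]
Part (1) has been shown above. Under the hypothesis of (2), the fibers of $K$ have cohomology only in degree $0$, so $K$ is a vector bundle. Then \eqref{eq-compat} is a compatibility datum for the zero scheme of $\bar s$. Functoriality of virtual classes (\cite{KKP03}, \cite[Corollary 4.9]{Ma12}) gives $[\tM^{\log}]^\vir=0_K^![\tM]^\vir$.
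\end{proof}

\begin{remark}
Let $X$ be a product of $k$ projective spaces and $D_i$ a hyperplane from the $i$th factor, as in \cite{NR22}. Then $H^1(C,f^*\shT_{X(\log D)})=0$, so $\tM^{\log}$ is smooth over $\foT$ and hence over $\foB$. It is therefore the strict transform in $\tM$ of the image of $M^{\log}$, and it is transverse to all strata. By Theorem~\ref{thm-euler}, the transverse class asked for in \cite{NR22} is
$$\prod_{i=1}^k\ \sum_{a=0}^{d_i}c_{d_i-a}(\pi_*L_i)\,\big(-\ev_1^*D_i-\mu_{i1}\psi_1-[m_i]\big)^a .$$
\end{remark}

\section{Computing the correction for maximal contact}\label{sec-max}

The absence of a correction in \cite{vGGR} has a combinatorial explanation: in that case the toric variety of $\sigma_\Gamma$ is the normalization of a complete intersection.

\begin{lemma}\label{lem-ci}
Suppose that $k=1$, that exactly one contact order is positive, and that $\delta(V)\ge0$ for all vertices of $\Gamma$. Then $\theta_\Gamma=1$.
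\end{lemma}

\begin{proof}
Root $\Gamma$ at the vertex $R$ that carries the leg of positive contact order. Let $e^+$ be the end of an edge $e$ that is closer to $R$, and let $e^-$ be the other end. Then $h(e^+)=h(e^-)+w_e\ell_e$, where $w_e\ge0$ is the total degree of the subtree $\Gamma_e$ rooted at $e^-$. Consider the affine space with coordinates $x_e$ and $z_V$ of torus weights $\ell_e$ and $h(V)$, and in it the scheme
$$U_\Gamma=\{z_{e^+}=x_e^{w_e}z_{e^-}\text{ for all edges }e\}.$$

We claim that $z_R:U_\Gamma\to\AA^1$ is flat. This is clear if there are no edges. Otherwise $U_\Gamma$ is the fiber product over $\AA^1$, taken over the edges $e$ at $R$, of the maps $x_e^{w_e}z_{e^-}:\AA^1\times U_{\Gamma_e}\to\AA^1$. By induction each of these is a composite of flat maps $\AA^1\times U_{\Gamma_e}\to\AA^2\to\AA^1$, which proves the claim.

It follows that $\{z_R\ne0\}$ is schematically dense in $U_\Gamma$. This subset is open in the affine space with coordinates $z_R$ and $x_e$. So $U_\Gamma$ is an integral complete intersection, and its normalization is the toric variety of $\sigma_\Gamma$. Equivariant multiplicities are compatible with proper birational maps \cite[\S4]{Br97}. For a complete intersection, the multiplicity is the product of the weights of the equations divided by that of the coordinates. Hence
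$$\varepsilon_\Gamma=\frac{\prod_eh(e^+)}{\prod_e\ell_e\prod_Vh(V)}.$$
Each vertex $V$ occurs as $e^+$ for exactly $\val_1(V)-1$ edges, so $\theta_\Gamma=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-max}]
By nefness, only trees with nonnegative degrees occur. On such a tree, Lemma~\ref{lem-ci} and \eqref{eq-rho}, applied to $D_i$ alone, give $b_*\rho_i=1$ for each $i$. If $m_i$ is linear on the whole cone of $\Gamma$, then $\rho_i=b_*\rho_i=1$ there. So $\theta_\Gamma=1$ unless at least two of the $m_i$ are nonlinear, and this requires $k\ge2$ and at least two edges. Now write $\Theta_\mu=1+(\Theta_\mu-1)$ in Theorem~\ref{thm-main} and take the coefficient of $u^0$.
\end{proof}

\begin{example}
Let $k=2$. Let $\Gamma$ have a central vertex carrying both contact legs, joined by edges of lengths $\ell,\ell'$ to vertices of degrees $(a_1,a_2)$ and $(a_1',a_2')$. Then
$$\rho_i=\frac{(y_i-a_i\ell)(y_i-a_i'\ell')}{y_i\,(y_i-\max(a_i\ell,a_i'\ell'))}=1-\frac{\min(a_i\ell,a_i'\ell')}{y_i}.$$
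The two minima are exceptional divisors on a toric blowup of $\AA^2$. Each pushes forward to zero, and their intersection number is $-\min(a_1a_2',a_2a_1')$. Therefore
$$\theta_\Gamma=1-\min(a_1a_2',a_2a_1')\,\frac{\ell\ell'}{y_1y_2}.$$
For conics in $\PP^2$ relative to two lines, the tree with all four degrees equal to $1$ is that of the excess component found in \cite[\S1]{NR22}.
\end{example}

\section{Removing the nef hypothesis}\label{sec-nonnef}

When $H^1(C,L_i)$ does not vanish, $K$ has no Euler class. With a torus action it has an equivariant one, provided that the torus moves these groups. As usual, we pass to a finite cover of the torus so that it acts on the domains of fixed stable maps.

\begin{theorem}\label{thm-equiv}
Let $X$ be smooth and quasi-projective, and let a torus $G$ with equivariant parameters $t$ act on $X$ preserving each $D_i$. Suppose that $H^1(C,L_i)^G=0$ for all $i$ and all $G$-fixed stable maps in $M$. Then, with coefficients in $A_*^G(M)\otimes_{\QQ[t]}\QQ(t)$, the series $Z_\mu(X,D)$ is the expansion of a rational function of $u$ which is regular at $u=0$. Its value there is $F_*[M^{\log}]^\vir$.
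\end{theorem}

\begin{proof}
Embed $X$ equivariantly in a product of projective spaces from which all the $\shO_X(D_i)$ are restricted. This embeds $\tM$ and $\tM^{\log}$ equivariantly in a smooth Deligne--Mumford stack, so virtual localization \cite{GP99} applies to both. Let $j:\tM^G\to\tM$ be the fixed locus and $N$ its virtual normal bundle. Split $j^*K_i=K_i^\fix\oplus K_i^\mov$ into its fixed and moving parts. Then
$$\prod_ie_{u_i}(K_i)\cap[\tM]^\vir=j_*\Big(\frac{\prod_ie_{u_i}(K_i^\fix)\,e_{u_i}(K_i^\mov)}{e(N)}\cap[\tM^G]^\vir\Big).$$
By hypothesis the fibers of $K_i^\fix$ have cohomology only in degree $0$. So $K_i^\fix$ is a vector bundle and $e_{u_i}(K_i^\fix)$ is a polynomial. The class $e_{u_i}(K_i^\mov)$ is rational, with denominators $u_i+w$ for nonzero weights $w$. Hence the right side is regular at $u=0$, with value
\begin{equation}\label{eq-value}
j_*\Big(\frac{e(K^\fix)\,e(K^\mov)}{e(N)}\cap[\tM^G]^\vir\Big).
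\end{equation}

We compare this with localization on $\tM^{\log}$. The section $\bar s$ is invariant, so its restriction to $\tM^G$ lies in $K^\fix$. By Lemma~\ref{lem-compat}, the zero scheme of this restriction is $\tM^{\log}\cap\tM^G=(\tM^{\log})^G$. Restrict the equivariant diagram \eqref{eq-compat} to this locus. The fixed parts of $\EE$ and $\EE^{\log}$ are the obstruction theories of the two fixed loci. So the fixed part of \eqref{eq-compat} gives a compatibility datum for $(\tM^{\log})^G\subset\tM^G$ with third term $(K^\fix)^\vee[1]$. As in the proof of Theorem~\ref{thm-euler}, we get
$$\iota_*[(\tM^{\log})^G]^\vir=e(K^\fix)\cap[\tM^G]^\vir.$$
The moving part of \eqref{eq-compat} shows that the virtual normal bundle of $(\tM^{\log})^G$ is the restriction of $N-K^\mov$. Therefore \eqref{eq-value} equals $\iota_*[\tM^{\log}]^\vir$. Apply $b_*$ and use Proposition~\ref{prop-Z} and Theorem~\ref{thm-euler}(1).
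\end{proof}

We return to a projective pair $(X,D)$ and the family $\shX\to\AA^k$ of the introduction. Since $D$ has normal crossings, $\shX$ is \'etale locally a product of copies of $\Bl_0\AA^2$ and an affine space. So $\shX$ is smooth and $\shD$ has simple normal crossings.

\begin{lemma}\label{lem-weights}
Every $G$-fixed genus zero stable map $f:C\to\shX$ has $H^1(C,f^*\shO(\shD_i))^G=0$ for all $i$.
\end{lemma}

\begin{proof}
Put $L=f^*\shO(\shD_i)$. Let $C'$ be the union of the components that map into $\shD_i$, and let $C''$ be the union of the others. The kernel of $L\to L|_{C'}$ is a sheaf on $C''$. The equation of $\shD_i$ maps $\shO_{C''}$ to this kernel with cokernel of finite support. Since $H^1(\shO_{C''})=0$, the kernel has no $H^1$. Hence $H^1(C,L)=H^1(C',L|_{C'})$.

Let $z_i$ be the $i$th coordinate on $\AA^k$ and $G_i\subset G$ the factor that scales it. The divisor $\shD_i$ is the product of $\shD_i^0=\shD_i\cap\{z_i=0\}$ with the $z_i$-line, and $G_i$ acts trivially on $\shD_i^0$. If $x$ is a local equation for $D_i$, then $x/z_i$ is one for $\shD_i$. So $G_i$ acts on $\shO(\shD_i)|_{\shD_i^0}$ by a single nonzero weight.

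A fixed map lies over $0\in\AA^k$, so $f(C')\subset\shD_i^0$. By stability $G_i$ then acts trivially on $C'$. Thus it acts on $H^1(C',L|_{C'})$ by a nonzero weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Write $M=\oM_{0,n}(X,\beta)$ again. The group $A_*^G(M\times\AA^k)=A_*(M)[t]$ is free over $\QQ[t]$, so it injects into its localization. By Lemma~\ref{lem-weights}, Theorem~\ref{thm-equiv} applies to $(\shX,\shD)$. Hence $\shZ$ is rational in $u$ and regular at $u=0$, and
\begin{equation}\label{eq-family}
\shZ(t,0)=Q_*F_*[\oM_{0,\mu}(\shX(\log\shD),\beta)]^\vir .
\end{equation}
The right side is the proper pushforward of an equivariant class, so it lies in $A_*(M)[t]$.

Restriction to the free orbit $G\subset\AA^k$ is the map $A_*(M)[t]\to A_*^G(M\times G)=A_*(M)$ that sets $t=0$. Over this orbit, $(\shX,\shD)=(X,D)\times G$. Maps from connected proper curves to $G$ are constant, and they are unobstructed in genus zero. So over $G$ the spaces of stable maps and of stable log maps, with their virtual classes and universal families, are those of $(X,D)$ multiplied by $G$. Consequently \eqref{eq-family} restricts to $F_*[\oM_{0,\mu}(X(\log D),\beta)]^\vir$, and the series $\shZ$ restricts coefficientwise to $Z_\mu(X,D)$.
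\end{proof}

\begin{remark}
If $X$ is toric and $D$ is any part of its toric boundary, no degeneration is needed. The proof of Lemma~\ref{lem-weights} works with $G_i$ the subtorus that fixes $D_i$ pointwise, so Theorem~\ref{thm-equiv} applies to $(X,D)$ itself.
\end{remark}

\section{Excluding two further extensions}\label{sec-limits}

Theorem~\ref{thm-main} obtains the log class by capping the virtual class of $X$ with a class from the stack of curves with line bundles. We show that no formula of this shape holds for all divisors, or in all genera. In both examples $D$ is smooth and the contact is maximal.

\begin{proposition}\label{prop-nonnef}
There is no divisor class $\Xi$ on the stack of one-pointed genus zero curves with a line bundle of degree one such that
$$F_*[\oM_{0,(1)}(X(\log D),\beta)]^\vir=\Xi\cap[\oM_{0,1}(X,\beta)]^\vir$$
for all smooth pairs $(X,D)$ and all $\beta$ with $\beta\cdot D=1$.
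\end{proposition}

\begin{proof}
The space $\oM_{0,1}(X,\beta)$ is a pullback of the universal curve over the smooth connected stack of unmarked genus zero curves with a line bundle of degree one. The class $\Xi$ has a constant degree $c$ on the fibers of this curve. Forgetting the marking thus sends the right side to $c\,[\oM_{0,0}(X,\beta)]^\vir$, and the pair $(\PP^1,\{0\})$ shows that $c=1$.

Now let $X$ be the Hirzebruch surface $\mathbb F_2$, with $(-2)$-curve $D$ and fiber class $\phi$, and let $\beta=2D+5\phi$. By \cite{AB01} there are $96$ genus zero stable maps of class $\beta$ through nine general points, each of multiplicity one. Of these, $93$ are irreducible. The other three are obtained from a section of class $\beta-D$ by attaching $D$ at one of its three intersection points with $D$. The two remaining intersection points are smooth points of the domain, so these three maps do not lift to log maps with a single marking. The log invariant is therefore $93$ and not $96$.
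\end{proof}

\begin{proposition}\label{prop-genus2}
Let $X$ be the Jacobian of a smooth curve $C$ of genus two, let $D\cong C$ be a theta divisor and let $\beta=[D]$. Then $[\oM_{2,1}(X,\beta)]^\vir=0$, while $[\oM_{2,(2)}(X(\log D),\beta)]^\vir$ is a zero-cycle of degree $-6$.
\end{proposition}

\begin{proof}
The effective divisors of class $\beta$ are the translates of $D$. So every stable map in question is an embedding onto a translate, and $\oM_{2,1}(X,\beta)=X\times C$. The obstruction bundle is the line bundle with fiber $H^1(C,\omega_C)$. It is pulled back from $X$ and equivariant for translations, hence trivial. This gives the first assertion.

On a smooth curve, a log map to $\shA$ with contact order two at $p$ is the function of the divisor $2p$ plus a function from the base. The stack of such maps is thus $\mathcal M_{2,1}\times\shA$. As in \eqref{eq-square}, the log space is the closed subscheme of $X\times C$ defined by two conditions. First, $L=f^*\shO(D)$ is isomorphic to $\shO(2p)\otimes\pi^*T$ for a line bundle $T$. Second, the equation of $D$ is a multiple of the canonical section of $\shO(2p)$. Restricting $\shO(D)$ to the translates gives an isomorphism $X\to\Pic^2(C)$. So the first condition cuts out a copy of $C$, parametrized by $p$. The second holds on it away from the Weierstrass points, and hence everywhere. The log space is therefore $C$.

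In $K$-theory we have $\shT_{X(\log D)}=3\shO-\shO(D)$, and the tangent complex of $\shA$ pulls back to $T-\shO$. The virtual tangent bundle is thus
$$\shT_{\mathcal M_{2,1}}+(T-\shO)+3R\pi_*\shO-T\otimes\big(R\pi_*\shO+\shT_C+\shT_C^{\otimes2}\big).$$
The family of unmarked curves is constant, so $R\pi_*\shO$ is trivial of rank $-1$ and $c_1(\shT_{\mathcal M_{2,1}})$ restricts to $c_1(\shT_C)$. Hence the virtual tangent bundle has rank $0$ and first Chern class $-2c_1(\shT_C)$. The obstruction bundle is then a line bundle with first Chern class $3c_1(\shT_C)$, which has degree $-6$.
\end{proof}

All domain curves in this example are smooth, so blowing up boundary strata of the moduli space does not change it.

\end{document}
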